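\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ord}{ord}
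\DeclareMathOperator{\dlog}{dlog}

\title[Degenerations of projective space with large class groups]{Klt degenerations of projective space\\ with arbitrarily large class groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Every klt degeneration of the projective plane has class group of rank one and Euler number three. We show that neither invariant is bounded for the klt degenerations of $\PP^n$ when $n\geq 3$, even for the toric ones. We then deduce similar statements for log Calabi--Yau degenerations of a quartic surface in $\PP^3$ and for plt blow-ups of a smooth point.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

All varieties in this paper are complex. By a \emph{klt degeneration} of $\PP^n$ we mean a klt Fano variety that is the special fibre of a $\Q$-Gorenstein projective family over a smooth curve whose other fibres are $\PP^n$. For $n=2$ these were studied by Manetti \cite{M} and classified by Hacking and Prokhorov \cite{HP}. They are the planes $\PP(a^2,b^2,c^2)$ with $a^2+b^2+c^2=3abc$ and their partial smoothings. They do not form a bounded family, but all of them have class group of rank one and topological Euler number three.

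No classification is known in higher dimensions; see \cite{DV} and \cite{HoP} for examples and partial results. The rank can then exceed one, as the quadric $\{x_0x_1=x_2x_3\}\subset\PP(1,1,1,1,2)$ shows. One may still hope that the topological boundedness seen in dimension two persists.

\begin{question}\label{question}
Are the rank of the class group and the Euler number of a klt degeneration of $\PP^n$ bounded in terms of $n$?
\end{question}

For $\epsilon$-lc degenerations with $\epsilon>0$ fixed, the answer is yes by Birkar's boundedness theorem \cite{B}. We know of no earlier answer without this restriction, even for $\PP^3$. Our main result, proved in Section \ref{classsec}, gives a negative answer in every dimension $n\geq3$.

\begin{theorem}\label{main}
Let $n\geq 3$ and $k\geq 1$. There is a flat projective morphism $\cX\to\A^1$ with the following properties.
\begin{enumerate}
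\item $\cX$ is normal and $\Q$-factorial, and $-K_{\cX}$ is relatively ample.
\item Over $\A^1\setminus\{0\}$ it is the trivial family with fibre $\PP^n$.
\item The fibre $X_0$ over $0$ is a klt toric Fano variety with
\[
\rk\Cl(X_0)\geq 2k\qquad\text{and}\qquad \chi_{\rm top}(X_0)\geq k+n+1.
\]
\end{enumerate}
\end{theorem}

All these degenerations come from the single quartic form
\begin{equation}\label{quartic}
Q=p^2r^2+p^2s^2-r^2u^2\in R:=\C[p,r,s,u].
\end{equation}
The quartic surface degenerates along with $\PP^3$, and the limits are boundary polarized Calabi--Yau pairs in the sense of \cite{ABB}. On a toric klt degeneration of $\PP^2$, the toric boundary always has three components. In dimension three we have the following.

\begin{theorem}\label{pairs}
Let $n=3$ in Theorem \ref{main}. The family can be chosen so that the closure $\cB$ of $\{Q=0\}\times(\A^1\setminus\{0\})$ satisfies $K_{\cX}+\cB\sim0$, the pair $(\cX,\cB+X_0)$ is log canonical, and $\cB|_{X_0}$ is the toric boundary of $X_0$. This boundary has at least $2k+3$ irreducible components.
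\end{theorem}

There is also a local version. A \emph{plt blow-up} of the origin of $\A^n$ is a projective birational morphism $Y\to\A^n$ from a normal variety whose exceptional locus is a prime divisor $E$ over the origin, such that $(Y,E)$ is plt and $-E$ is $\Q$-Cartier and relatively ample. The divisor $E$ is also called a Koll\'ar component. For a weighted blow-up, $\Cl(E)$ has rank one.

\begin{theorem}\label{local}
For $n\geq4$ and $k\geq1$, the origin of $\A^n$ has a plt blow-up whose exceptional divisor $E$ is toric and satisfies $\rk\Cl(E)\geq 2k$.
\end{theorem}

Let us describe the construction and its sources. The ring $R[Q^{-1}]$ has a presentation by exchange relations of acyclic cluster type. We mutate it along a bipartite belt, as in Fomin--Zelevinsky \cite{FZ}, and we use the standard monomials of Berenstein--Fomin--Zelevinsky \cite{BFZ}. Each seed gives a toric degeneration, and the polytopes of adjacent seeds differ by a piecewise linear map. This principle is due to Gross--Hacking--Keel--Kontsevich \cite{GHKK}, and the maps are combinatorial mutations in the sense of \cite{ACGK}. The passage from one toric variety to the next through a variety with a torus action of complexity one comes from Ilten \cite{I} and Escobar--Harada \cite{EH}.

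We need each toric variety in the sequence to be a limit of $\PP^3$ itself, and not only to be joined to it by a chain of families. We prove this directly, using the anticanonical divisor $\{Q=0\}$ and its volume form. The remaining point is that, for the quartic \eqref{quartic}, the polytopes acquire more and more facets. For Markov triples, by contrast, one only ever obtains triangles.

Section \ref{prelimsec} recalls what we need about initial algebras and toric rings. In Section \ref{wallsec} we prove a wall-crossing lemma, and in Section \ref{seedsec} we apply it to the polynomial ring $R$. Section \ref{classsec} contains the count of facets and the proof of Theorem \ref{main}. Theorems \ref{pairs} and \ref{local} are proved in Section \ref{pairsec}.

\section{Preliminaries}\label{prelimsec}

In this section and the next, $M$ is a lattice of rank four with a homomorphism $\deg\colon M\to\Z$. The Laurent ring $\C[M]$ has basis $\chi^m$, $m\in M$, and is graded by $\deg$. A \emph{graded subalgebra} is a subalgebra $S=\bigoplus_{d\geq0}S_d\subset\C[M]$ with $S_0=\C$ and $\dim S_d<\infty$ for all $d$. We write $[x]_+=\max(x,0)$.

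\subsection{Initial algebras}

Let $w\in\Hom(M,\R)$ and $0\neq F\in\C[M]$. We denote by $v_w(F)$ the least value of $w$ on an exponent of $F$, and by $\ini_wF$ the sum of the terms where it is attained. For a subspace $V\subset\C[M]$, we denote by $\ini_wV$ the span of the initial forms of its elements. The next lemma is standard (cf.\ \cite{CHV}, \cite{A}).

\begin{lemma}\label{initial}
Let $S$ be a graded subalgebra and let $w\in\Hom(M,\R)$.
\begin{enumerate}
\item $\dim\ini_wS_d=\dim S_d$ for every $d$.
\item For fixed $d$ and all $w'$ close to $w$, we have $\ini_{w'}S_d=\ini_{w'}(\ini_wS_d)$.
\item If $\ini_wS$ is generated by finitely many monomials, then $\ini_{w'}S=\ini_wS$ for all $w'$ close to $w$.
\item Suppose that $w$ is integral and $\ini_wS$ is finitely generated. Then
\[
\cR=\bigoplus_{i\in\Z}\{F\in S\mid v_w(F)\geq i\}\,\tau^{-i}
\]
is a finitely generated flat $\C[\tau]$-algebra with $\cR[\tau^{-1}]=S[\tau^{\pm1}]$ and $\cR/\tau\cR\simeq\ini_wS$. If $\ini_wS$ is normal and Gorenstein, then so is $S$.
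\end{enumerate}
\end{lemma}

\begin{proof}
(1) The space $\ini_wS_d$ is the associated graded space of the filtration of $S_d$ by $v_w$.

(2) Only finitely many exponents occur in $S_d$. So for $w'$ close to $w$ we have $\ini_{w'}F=\ini_{w'}\ini_wF$ for all $F\in S_d$. This gives one inclusion, and (1) gives equality.

(3) Each monomial generator is the $w$-initial form of an element of $S$, and it remains the initial form of that element for $w'$ close to $w$. Hence $\ini_wS\subset\ini_{w'}S$, and we conclude by (1).

(4) Choose homogeneous elements $F_j\in S$ whose initial forms generate $\ini_wS$. The filtration of each $S_d$ is finite, so $\tau$ and the elements $F_j\tau^{-v_w(F_j)}$ generate $\cR$. Flatness and the description of the fibres are immediate.

The set of points of $\Spec\cR$ at which the fibre over $\A^1$ is not both normal and Gorenstein is closed. It is stable under the $\C^*$-action defined by $\deg$. If it meets a fibre with $\tau\neq0$, it therefore contains the vertex of every such fibre. It then also contains the vertex of the fibre $\tau=0$.
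\end{proof}

\subsection{Gorenstein cones}\label{conesec}

Fix $q\in M$ and write $Q=\chi^q$. In Section \ref{seedsec}, this monomial will be the quartic \eqref{quartic}.

\begin{definition}
A four-dimensional rational polyhedral cone $C\subset M_\R$ is \emph{$q$-Gorenstein} if $\deg$ is positive on $C\setminus\{0\}$ and
\[
\operatorname{int}(C)\cap M=q+(C\cap M).
\]
\end{definition}

The ring $\C[C\cap M]$ is normal and Cohen--Macaulay, and its canonical module is spanned by the monomials in the interior of $C$ (\cite[Theorem 6.3.5]{BH}). So if $C$ is $q$-Gorenstein, this ring is Gorenstein and its canonical module is generated in degree $q$. Every primitive inner normal of a facet of $C$ takes the value $1$ at some interior lattice point, and hence it takes the value $1$ at $q$.

We will also use the following facts. If $X$ is the toric variety of an $n$-dimensional rational polytope with $F$ facets and $V$ vertices, then $\rk\Cl(X)=F-n$ and $\chi_{\rm top}(X)=V$. If $K_X$ is $\Q$-Cartier, then $X$ is klt. The pair formed by $X$ and its toric boundary is log canonical. See \cite[Sections 4.1, 11.4 and 12.3]{CLS}.

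\section{Crossing a wall}\label{wallsec}

Let $m_0\in M$ be primitive of degree zero. Put $z=\chi^{m_0}$ and $\overline M=M/\Z m_0$. An $\overline M$-homogeneous element of $\C[M]$ is a monomial times a Laurent polynomial in $z$. If a graded subalgebra $S$ is also $\overline M$-graded, it has two monomial initial algebras. The algebra $\ini_+S$ is spanned by the terms of lowest order in $z$ of its $\overline M$-homogeneous elements, and $\ini_-S$ is spanned by their terms of highest order. The purpose of this section is to compute the second from the first.

Let $c_1,\dots,c_l\in\C^*$ be distinct, where $l=0$ is allowed. Let $\ell_1,\dots,\ell_l\colon M\to\Z$ be nonzero linear forms that vanish at $m_0$ and $q$. Set
\[
\theta_m=\chi^m\prod_{i=1}^l(1-z/c_i)^{[\ell_i(m)]_+},\qquad
\mu(m)=m+\sum_{i=1}^l[\ell_i(m)]_+\,m_0 .
\]
The lowest exponent of $\theta_m$ is $m$, and the highest is $\mu(m)$.

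\begin{lemma}\label{wall}
Let $S$ be a graded subalgebra that is $\overline M$-graded and contains $Q$. Assume that
\begin{enumerate}
\item $\ini_+S=\C[C\cap M]$ for a $q$-Gorenstein cone $C$, and
\item $S[Q^{-1}]$ is the span of the elements $\theta_m$, $m\in M$.
\end{enumerate}
Then the elements $\theta_m$ with $m\in C\cap M$ form a basis of $S$. Moreover, $\mu(C)$ is a $q$-Gorenstein cone and $\ini_-S=\C[\mu(C)\cap M]$.
\end{lemma}

\begin{proof}
\emph{Step 1: the volume form.} By Lemma \ref{initial}(4), $S$ is finitely generated, normal and Gorenstein. It has the same $\overline M$-graded Hilbert series as $\ini_+S$. The Hilbert series of the canonical module of a positively graded Cohen--Macaulay ring of dimension four is obtained from that of the ring by inverting the variables (\cite{S}, \cite[Section 4.4]{BH}). Hence $\omega_S$ is generated by an element with the same $\overline M$-degree as $Q$.

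By (2), $S$ and $\C[M]$ have the same fraction field. Complete $z$ to a basis $z,t_1,t_2,t_3$ of the group of monomials, and put
\[
\Omega=\dlog z\wedge\dlog t_1\wedge\dlog t_2\wedge\dlog t_3 .
\]
We regard $\omega_S$ as the module of rational $4$-forms that are regular in codimension one. Its generator is then $Qh(z)\Omega$ for some $h\in\C(z)$, and this form has order zero along every prime divisor of $\Spec S$.

Let $c\in\C^*$. In $S[Q^{-1}]$, invert the elements $z-c_j$ with $c_j\neq c$. If $c=c_i$ for some $i$, the resulting ring contains every monomial with $\ell_i\leq0$, and we also invert one with $\ell_i<0$. In either case we obtain $\C[M]$ with the same elements $z-c_j$ inverted. Thus $\Spec S$ shares with the torus an open subset that meets $\{z=c\}$. It follows that $h$ has no zero or pole at $c$. So we may take the generator to be $Qz^j\Omega$ with $j\in\Z$.

\emph{Step 2: the divisors in $\{Q=0\}$.} Let $E\subset\Spec S$ be a prime divisor with $\ord_EQ>0$. Suppose that $\ord_E(z-c)>0$ for some $c\in\C^*$. Then $\ord_Ez=0$, and
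\[
Qz^j\Omega=Qz^{j-1}(z-c)\cdot\dlog(z-c)\wedge\dlog t_1\wedge\dlog t_2\wedge\dlog t_3 .
\]
A wedge product of logarithmic differentials has at most a simple pole. So the right-hand side has order at least $1+1-1=1$ along $E$, contrary to Step 1.

Therefore $\ord_E(z-c)=\min(0,\ord_Ez)$ for all $c\in\C^*$. By factoring Laurent polynomials in $z$, we see that the order along $E$ of an $\overline M$-homogeneous element is the minimum of the orders of its monomials. This minimum is attained at the lowest or the highest term.

\emph{Step 3: the basis.} Since $S$ is normal, it consists of the elements of $S[Q^{-1}]$ with nonnegative order along all the divisors $E$ of Step 2. By (2), a nonzero $\overline M$-homogeneous element of $S$ has the form
\[
F=\sum_{i=0}^N\lambda_i\theta_{m+im_0},\qquad \lambda_0\lambda_N\neq0 .
\]
Its lowest and highest exponents are $m$ and $\mu(m)+Nm_0$. All exponents of each $\theta_{m+im_0}$ lie on the segment between these two. By Step 2, each $\theta_{m+im_0}$ belongs to $S$.

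So $S$ is spanned by those $\theta_m$ that it contains. They have distinct lowest terms, and by (1) they are indexed by $C\cap M$. Taking highest terms, we find that $\ini_-S$ is spanned by the monomials $\chi^{\mu(m)}$ with $m\in C\cap M$.

\emph{Step 4: the new cone.} The map $\mu$ is a piecewise linear homeomorphism of $M_\R$. It is bijective on $M$, preserves $\deg$, and commutes with translation by $q$. Thus $\mu(C)$ is a finite union of rational polyhedral cones. Its lattice points are the exponents of the algebra $\ini_-S$, so they are closed under addition. Hence $\mu(C)$ is convex, and is itself a rational polyhedral cone. Applying $\mu$ to the equality $\operatorname{int}(C)\cap M=q+(C\cap M)$ shows that $\mu(C)$ is $q$-Gorenstein.
\end{proof}

\section{Toric degenerations of the polynomial ring}\label{seedsec}

From now on, $R$ and $Q$ are as in \eqref{quartic}, with the standard grading, and $A=R[Q^{-1}]$. We construct infinitely many Laurent charts for $A$ and compute an initial algebra of $R$ in each of them.

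\subsection{Seeds and their mutations}

\begin{definition}
A \emph{seed} is a tuple $(a,b,y;a',b',y')$ of nonzero homogeneous elements that generate $A$ as a $\C[Q^{\pm1}]$-algebra and satisfy
\begin{equation}\label{exchange}
aa'=Q^e+y^2,\qquad bb'=Q^e-y^2,\qquad yy'=Q^f-a^2b^2
\end{equation}
for some odd integers $e$ and $f$.
\end{definition}

\begin{example}\label{first}
The elements
\[
a=p,\quad b=r,\quad y=ps+ru,\quad a'=pr^2+2sy,\quad b'=p^2r-2uy,\quad y'=ps-ru
\]
satisfy \eqref{exchange} with $e=f=1$. The $\C[Q^{\pm1}]$-algebra that they generate contains $ps$, $ru$, $sy$ and $uy$. It also contains $s$ and $u$, because
\[
sQ=(ps)a'-(sy)y,\qquad uQ=(ru)b'+(uy)y .
\]
So they form a seed, which we call the \emph{initial seed}.
\end{example}

\begin{lemma}\label{mutation}
Let $\Sigma=(a,b,y;a',b',y')$ be a seed with exponents $(e,f)$. Then there are seeds
\[
\sigma_1\Sigma=(a',b',y;a,b,y''),\qquad \sigma_2\Sigma=(a,b,y';a'',b'',y)
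\]
with exponents $(e,4e-f)$ and $(2f-e,f)$, respectively.
\end{lemma}

\begin{proof}
Put
\begin{align*}
y''&=Q^{-f}(2Q^{2e}y^3-y^7-a'^2b'^2y'),\\
a''&=Q^{-e}(2Q^fab^2-a^3b^4+a'y'^2),\\
b''&=Q^{-e}(2Q^fa^2b-a^4b^3-b'y'^2).
\end{align*}
Substituting \eqref{exchange} gives
\[
yy''=Q^{4e-f}-a'^2b'^2,\qquad aa''=Q^{2f-e}+y'^2,\qquad bb''=Q^{2f-e}-y'^2 .
\]
The right-hand sides are homogeneous, and they are nonzero since $Q$ is not a square.

It remains to check generation. Apply the first formula to the tuple $\sigma_1\Sigma$. It produces an element of the algebra generated by $\sigma_1\Sigma$ whose product with $y$ is $Q^f-a^2b^2$. This element is $y'$, so $\sigma_1\Sigma$ generates $A$. In the same way, the other two formulas recover $a'$ and $b'$ from $\sigma_2\Sigma$.
\end{proof}

Fix a seed. The elements $a,b,y,Q$ generate the fraction field of $R$, so they are algebraically independent, and
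\[
R\subset A\subset\C[a^{\pm1},b^{\pm1},y^{\pm1},Q^{\pm1}]=\C[M].
\]
Let $q\in M$ be the exponent of $Q$. We give the monomial $a^{-x_1}b^{-x_2}y^{-x_3}Q^j$ of degree $d$ the coordinates $(x_1,x_2,x_3,d)$. This identifies $M_\R$ with $\R^4$.

The monomials
\[
z_1=y^2Q^{-e},\qquad z_2=a^2b^2Q^{-f}
\]
have degree zero, and their exponents are primitive because $e$ and $f$ are odd. We write $w(z_i)$ for $v_w(z_i)$. The \emph{chamber} of the seed is the set of $w\in\Hom(M,\R)$ with $w(z_1)>0$ and $w(z_2)>0$.

\begin{lemma}\label{standard}
The algebra $\ini_wA=(\ini_wR)[Q^{-1}]$ is spanned by the following elements, where $m=(x_1,x_2,x_3,d)$ runs through $M$:
\begin{enumerate}
\item $\chi^m$, if $w(z_1)>0$ and $w(z_2)>0$;
\item $\chi^m(1-z_2)^{[x_3]_+}$, if $w(z_1)>0$ and $w(z_2)=0$;
\item $\chi^m(1+z_1)^{[x_1]_+}(1-z_1)^{[x_2]_+}$, if $w(z_1)=0$ and $w(z_2)>0$.
\end{enumerate}
\end{lemma}

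\begin{proof}
Each use of a relation \eqref{exchange} lowers the number of primed factors in a product of generators. So $A$ is spanned over $\C[Q^{\pm1}]$ by the products that contain none of $aa'$, $bb'$, $yy'$. In other words, $A$ is spanned over $\C$ by the elements
\[
\chi^m(1+z_1)^{[x_1]_+}(1-z_1)^{[x_2]_+}(1-z_2)^{[x_3]_+},\qquad m\in M .
\]
In each case, their initial forms are the listed elements. These are linearly independent, so no cancellation occurs in the initial form of a linear combination.
\end{proof}

\subsection{Toric seeds}

We call a seed \emph{toric with cone $C$} if $C$ is $q$-Gorenstein and $\ini_wR=\C[C\cap M]$ for some $w$ in its chamber. Define a function $H$ on $\R^3$ by
\[
H(x)=\max\bigl(2x_3,\ 4[x_1]_++4[x_2]_+-2x_3\bigr)-x_1-x_2 .
\]

\begin{lemma}\label{base}
The initial seed is toric with cone $C_0=\{(x,d)\mid d\geq H(x)\}$.
\end{lemma}

\begin{proof}
Let $w$ lie in the chamber. We have
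\[
s=\frac{y+y'}{2a}=\frac{Q}{2ay}(1+z_1-z_2),\qquad
u=\frac{y-y'}{2b}=-\frac{Q}{2by}(1-z_1-z_2).
\]
So, up to constants, the initial forms of $p,r,s,u,y$ are $a$, $b$, $Q/(ay)$, $Q/(by)$, $y$. Their exponents generate $M$, and they have coordinates
\[
(-1,0,0,1),\quad(0,-1,0,1),\quad(1,0,1,1),\quad(0,1,1,1),\quad(0,0,-1,2).
\]
The algebra generated by these five monomials is
\[
\C[\bar p,\bar r,\bar s,\bar u,\bar y]/(\bar p\bar s-\bar r\bar u),
\]
with degrees $1,1,1,1,2$. Its Hilbert series is $(1-t)^{-4}$, so it equals $\ini_wR$ by Lemma \ref{initial}(1). It is normal, and the ideal of interior monomials is generated by $\bar p\bar s\bar y=Q$.

The cone is the cone over a pyramid with quadrilateral base. Its five facets are given by
\[
d\geq2x_3-x_1-x_2,\qquad d\geq\varepsilon_1x_1+\varepsilon_2x_2-2x_3\quad(\varepsilon_1,\varepsilon_2\in\{-1,3\}).
\]
These inequalities define $C_0$.
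\end{proof}

Consider the two piecewise linear involutions of $\R^3$
\begin{align*}
T_1(x)&=\bigl(2[x_3]_+-x_1,\ 2[x_3]_+-x_2,\ x_3\bigr),\\
T_2(x)&=\bigl(x_1,\ x_2,\ 2[x_1]_++2[x_2]_+-x_3\bigr).
\end{align*}
We let them act on $\R^4$ by fixing the coordinate $d$.

\begin{proposition}\label{propagate}
If a seed $\Sigma$ is toric with cone $C$, then $\sigma_i\Sigma$ is toric with cone $T_i(C)$ for $i=1,2$.
\end{proposition}

\begin{proof}
Put $S=\C[C\cap M]$. If $i=1$, let $z=z_2$ and $z'=z_1$. If $i=2$, let $z=z_1$ and $z'=z_2$. Write $z=\chi^{m_0}$. For $w\in\Hom(M,\R)$, put
\[
M_w=\{m\in M\mid w(m)=\deg m=0\}.
\]
The algebra $\ini_wR$ is graded by $\deg$ and by $w$, and hence by $M/M_w$. It contains $Q$.

\emph{Step 1: a segment to the wall.} Choose $w_1$ with $w_1(z')>0$ and $M_{w_1}=\Z m_0$. The weights with $\rk M_w\geq2$ form a countable union of linear subspaces of codimension two, none of which contains $w_1$. The lines through $w_1$ that meet these subspaces lie in countably many hyperplanes.

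By Lemma \ref{initial}(3), we have $\ini_wR=S$ on a nonempty open subset of the chamber. Choose $w_0$ in this subset, outside those hyperplanes, with $M_{w_0}=0$. Put $w_t=(1-t)w_0+tw_1$. Then $w_t$ is in the chamber for $0\leq t<1$, and $\rk M_{w_t}\leq1$. A given nonzero element of $M$ lies in $M_{w_t}$ for at most one $t$.

\emph{Step 2: nothing changes before the wall.} We claim that
\[
J=\{t\in[0,1)\mid\ini_{w_t}R=S\}
\]
is all of $[0,1)$. It contains $0$, and it is open by Lemma \ref{initial}(3). To see that it is closed, let $t\in[0,1)$ be a limit of points $t_j\in J\setminus\{t\}$.

If $M_{w_t}=0$, then $\ini_{w_t}R$ is spanned by monomials. Lemma \ref{initial}(2) shows, one degree at a time, that it equals $S$.

Otherwise $M_{w_t}=\Z m_1$ with $m_1$ primitive. After passing to a subsequence and choosing the sign of $m_1$, we have $w_{t_j}(m_1)>0$ for all $j$. Lemma \ref{initial}(2) then gives $\ini_+(\ini_{w_t}R)=S$, where $\ini_+$ is taken with respect to $m_1$. By Lemma \ref{standard}(1), we can apply Lemma \ref{wall} with $l=0$. It says that $\ini_{w_t}R$ has the basis $\chi^m$, $m\in C\cap M$. In both cases $t\in J$, which proves the claim.

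\emph{Step 3: crossing the wall.} Letting $t$ tend to $1$ gives $\ini_+(\ini_{w_1}R)=S$, now with respect to $m_0$. By Lemma \ref{standard}(2) and (3), Lemma \ref{wall} applies to $\ini_{w_1}R$ with
\[
\mu(x,d)=
\begin{cases}
(x_1-2[x_3]_+,\ x_2-2[x_3]_+,\ x_3,\ d)&\text{if }i=1,\\
(x_1,\ x_2,\ x_3-2[x_1]_+-2[x_2]_+,\ d)&\text{if }i=2.
\end{cases}
\]
So $\mu(C)$ is $q$-Gorenstein and $\ini_-(\ini_{w_1}R)=\C[\mu(C)\cap M]$.

Choose $w$ close to $w_1$ and injective on $M$, with $w(z)<0<w(z')$. Apply Lemma \ref{initial}(2) in the finitely many degrees of a set of generators of $\C[\mu(C)\cap M]$, and then apply Lemma \ref{initial}(1). This gives $\ini_wR=\C[\mu(C)\cap M]$.

\emph{Step 4: changing the chart.} Let $M'$ be the lattice of $\sigma_i\Sigma$. If $i=1$, then $\ini_wa'=Q^e/a$ and $\ini_wb'=Q^e/b$. If $i=2$, then $\ini_wy'=Q^f/y$. Taking initial forms of the new variables therefore defines an isomorphism $\iota\colon M'\to M$ that preserves $\deg$ and $q$. It changes the signs of $x_1,x_2$ if $i=1$, and the sign of $x_3$ if $i=2$.

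The weight $w'=w\circ\iota$ is injective, so distinct monomials of the new chart have distinct values under the valuation $v_w$. Hence $\iota$ carries $\ini_{w'}F$, computed in the new chart, to $\ini_wF$ for every nonzero $F\in R$. Thus $\ini_{w'}R$ is the semigroup algebra of the cone $\iota^{-1}\mu(C)=T_i(C)$.

Finally, by the exponents in Lemma \ref{mutation}, the two monomials that define the chamber of $\sigma_i\Sigma$ are sent by $\iota$ to $z'$ and $z^{-1}$. Both have positive weight, so $w'$ lies in that chamber.
\end{proof}

\section{Class groups of the degenerations}\label{classsec}

Put $\Phi=T_1\circ T_2$ and $H_k=H\circ\Phi^k$. Start from the initial seed and apply $\sigma_1$ followed by $\sigma_2$, $k$ times in all. By Lemma \ref{base} and Proposition \ref{propagate}, the result is a toric seed with cone
\[
C_k=(T_2T_1)^k(C_0)=\{(x,d)\mid d\geq H_k(x)\}.
\]
In particular, $H_k$ is convex, and it is positive away from the origin.

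\subsection{Counting facets}

\begin{proposition}\label{facets}
The cone $C_k$ has at least $2k+3$ facets.
\end{proposition}

\begin{proof}
It is enough to find $2k+3$ distinct linear forms, each of which agrees with $H_k$ on a nonempty open set. Put
\[
X=x_1+x_2,\qquad Y=x_3,\qquad \delta=x_1-x_2,\qquad D=|\delta|,
\]
and
\[
g(X,D)=2[x_1]_++2[x_2]_+=\max(0,\ X+D,\ 2X).
\]
The map $\Phi$ preserves $D$. On an orbit $(X_i,Y_i)_{i\in\Z}$ it acts by
\begin{equation}\label{recursion}
Y_{i+1}=g(X_i,D)-Y_i,\qquad X_{i+1}=4[Y_{i+1}]_+-X_i .
\end{equation}
Moreover $H=\max(2Y,\,2g(X,D)-2Y)-X$. So $H_k$ is a function of $X$, $Y$ and $D$.

Consider the orbit with $D=2$ and $(X_0,Y_0)=(0,1)$. Its next terms are $(4,1)$, $(24,7)$, $(140,41)$. The recursion is reversible and $Y_0=Y_1$, so $X_{-i}=X_i$ and $Y_{1-i}=Y_i$. By induction,
\[
0<Y_i<X_i<Y_{i+1}\quad\text{and}\quad X_i\geq4\qquad\text{for }i\geq1 .
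\]
Thus every $Y_i$ is positive. We have $g=2X$ near $(X_i,2)$ for $i\neq0$, and $g=X+D$ near $(X_0,2)$. Near $(X_i,Y_i,2)$ with $i\geq1$, we have $H=3X-2Y$.

Let $1\leq i\leq k$. It follows that $H_k$ is linear in $X,Y,D$ near the point $(X_{i-k},Y_{i-k},2)$. We compute its partial derivative in $D$ there, and denote derivatives by dots. The steps of \eqref{recursion} before time $0$ do not involve $D$, so $(\dot X_0,\dot Y_0)=(0,0)$. The next step gives $(\dot X_1,\dot Y_1)=(4,1)=(X_1,Y_1)$. The later steps are linear and do not involve $D$, so $(\dot X_i,\dot Y_i)=(X_i,Y_i)$. Therefore
\[
\frac{\partial H_k}{\partial D}(X_{i-k},Y_{i-k},2)=3X_i-2Y_i=:\gamma_i .
\]
The numbers $\gamma_1=10$, $\gamma_2=58$, $\gamma_3=338,\dots$ increase strictly, since
\[
\gamma_{i+1}-\gamma_i=(10Y_{i+1}-3X_i)-(2Y_{i+1}-X_i)=8Y_{i+1}-2X_i>0 .
\]
Taking $\delta=\pm2$, we obtain $2k$ linear forms in which $\delta$ has the distinct nonzero coefficients $\pm\gamma_1,\dots,\pm\gamma_k$.

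Now consider the plane $\delta=0$, on which $\Phi$ is a piecewise linear homeomorphism. The restriction of $H_k$ to this plane is convex and positive away from the origin, so it has at least three distinct linear pieces. At a general point of each piece, the iterates $\Phi^0,\dots,\Phi^k$ all have $X\neq0$. Near a point with $X\neq0$ and $D=0$, the function $g$ does not depend on $D$. So $H_k$ is independent of $\delta$ near these three points. This gives three more linear forms, in which $\delta$ has coefficient zero.
\end{proof}

\subsection{Degenerations of projective space (Proof of Theorem \ref{main})}\label{mainsec}

In the chart of the seed with cone $C_k$, Lemma \ref{initial}(3) allows us to choose an integral weight $w$ with $\ini_wR=\C[C_k\cap M]$. Let $\cR$ be the algebra of Lemma \ref{initial}(4). Adjoin $n-3$ variables $\xi_j$ of degree one, and set
\[
\cX=\Proj\cR[\xi_1,\dots,\xi_{n-3}]\longrightarrow\A^1=\Spec\C[\tau],
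\]
where $\Proj$ is taken with respect to $\deg$. This is a flat projective family, and it is the trivial family with fibre $\PP^n$ over $\tau\neq0$. Its fibre $X_0$ is the toric variety of the polytope
\[
\Delta=(C_k\times\R_{\geq0}^{n-3})\cap\{\deg=1\}.
\]
All fibres are normal, so $\cX$ is normal.

The prime divisor $X_0$ is principal. Hence
\[
\Cl(\cX)\simeq\Cl\bigl(\PP^n\times(\A^1\setminus\{0\})\bigr)\simeq\Z .
\]
A relatively ample Cartier divisor has positive class in this group, and so does $-K_{\cX}$. Therefore $\cX$ is $\Q$-factorial and $-K_{\cX}$ is relatively ample. By adjunction, $-K_{X_0}$ is $\Q$-Cartier and ample. So $X_0$ is a klt toric Fano variety.

Let $F$ and $V$ be the numbers of facets and vertices of the three-dimensional polytope $C_k\cap\{\deg=1\}$. Proposition \ref{facets} gives $F\geq2k+3$. Euler's formula gives $F\leq2V-4$, so $V\geq k+4$. The polytope $\Delta$ has $F+n-3$ facets and $V+n-3$ vertices. By Subsection \ref{conesec},
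\[
\rk\Cl(X_0)=F-3\geq2k,\qquad\chi_{\rm top}(X_0)=V+n-3\geq k+n+1 .
\]
This proves Theorem \ref{main}. \hfill$\square$

\begin{example}
The cone $C_0$ gives the quadric in $\PP(1,1,1,1,2)$ mentioned in the introduction, whose class group has rank two. The next cone $T_1(C_0)$ has seven facets. They are given by the lower bounds
\begin{gather*}
x_1+x_2-2x_3,\qquad -3x_1+x_2\pm2x_3,\qquad x_1-3x_2\pm2x_3,\\
-3x_1-3x_2-2x_3,\qquad -3x_1-3x_2+10x_3
\end{gather*}
for $d$. So one mutation already gives a degeneration of $\PP^3$ whose class group has rank four.
\end{example}

\begin{remark}
For fixed $n$ and $\epsilon>0$, the $\epsilon$-lc Fano varieties of dimension $n$ form a bounded family (\cite[Theorem 1.1]{B}), so their Euler numbers are bounded. Hence the minimal log discrepancies of the varieties $X_0$ tend to zero as $k\to\infty$, as they must for any negative answer to Question \ref{question}.
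\end{remark}

\section{Log Calabi--Yau pairs and plt blow-ups}\label{pairsec}

We keep the notation of Subsection \ref{mainsec}.

\subsection{The limit of the quartic (Proof of Theorem \ref{pairs})}

Let $n=3$. The class of $K_{\cX}+\cB$ in $\Cl(\cX)\simeq\Z$ is zero. The element $Q\tau^{-w(q)}\in\cR$ defines $\cB$ over $\tau\neq0$, and it restricts to the nonzero monomial $\chi^q$ at $\tau=0$. So a sufficiently divisible power of it defines the corresponding Cartier multiple of $\cB$. Thus $B_0=\cB|_{X_0}$ is the torus-invariant $\Q$-divisor defined by $\chi^q$.

Let $D_1,\dots,D_F$ be the invariant prime divisors of $X_0$, and let $\nu_i\colon M\to\Z$ be the primitive inner normal of the corresponding facet of $C_k$. The restriction of $\nu_i$ to $\ker(\deg)$ is $\kappa_i$ times a primitive form, for some integer $\kappa_i\geq1$. The coefficient of $D_i$ in $B_0$ is $\nu_i(q)/\kappa_i=1/\kappa_i\leq1$. On the other hand,
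\[
B_0\sim_\Q-K_{X_0}\sim\sum_i D_i .
\]
So the effective divisor $\sum_iD_i-B_0$ is $\Q$-linearly trivial, and hence it is zero. Thus $B_0$ is the toric boundary, and it has $F\geq2k+3$ components.

The pair $(X_0,B_0)$ is log canonical. By inversion of adjunction \cite{K}, the pair $(\cX,\cB+X_0)$ is log canonical near $X_0$. The family is proper and is a product over $\tau\neq0$, so the pair is log canonical everywhere. \hfill$\square$

\subsection{Blow-ups of a smooth point (Proof of Theorem \ref{local})}

Write $\A^n=\Spec P$ with $P=R[\xi_1,\dots,\xi_{n-4}]$, and give each $\xi_j$ weight one. Adding a multiple of $\deg$ to $w$ does not change $\ini_wR$, so we may assume that $w$ is positive on $C_k\setminus\{0\}$. We may also assume that $w$ is primitive. Then $w$ defines a valuation $v$ on $P$ with value group $\Z$, centred at the origin, and
\[
\operatorname{gr}_vP=\C[C_k\cap M][\xi_1,\dots,\xi_{n-4}].
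\]
Put $\mathfrak a_i=\{F\in P\mid v(F)\geq i\}$, and set
\[
Y=\Proj\bigoplus_{i\geq0}\mathfrak a_i,\qquad W=\Spec\bigoplus_{i\in\Z}\mathfrak a_i\tau^{-i}.
\]
Both algebras are finitely generated, since $\operatorname{gr}_vP$ is. They are normal, since the $\mathfrak a_i$ are valuation ideals. The morphism $Y\to\A^n$ is the blow-up of $\mathfrak a_i$ for sufficiently divisible $i$. Its exceptional locus is the prime divisor $E=\Proj\operatorname{gr}_vP$, where the grading is by $v$. In particular, $-E$ is $\Q$-Cartier and relatively ample.

The Cartier divisor $W_0=\{\tau=0\}=\Spec\operatorname{gr}_vP$ is toric and Gorenstein, hence klt, and $W\setminus W_0$ is smooth. So $(W,W_0)$ is plt by inversion of adjunction (\cite[Theorem 5.50]{KM}).

Let $\C^*$ act on $W$ by the grading $i$. The pair $(Y,E)$ is the quotient of the open subset of $(W,W_0)$ where some element of positive degree does not vanish. On this subset the stabilizers are finite. They are trivial where $\tau\neq0$, and also at the general point of $W_0$ because $w$ is primitive. So $(Y,E)$ is locally the quotient of a plt pair by a finite group that acts freely in codimension one. It is therefore plt (\cite[Proposition 5.20]{KM}).

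Finally, $E$ is the toric variety of an $(n-1)$-dimensional polytope with $F+n-4$ facets. Hence $\rk\Cl(E)=F-3\geq2k$. \hfill$\square$

\end{document}
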